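# Asymptotic Spectral Distribution in Asynchronous CDMA with Arbitrary Pulses, Delays and Code Dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** The asymptotic spectral distribution (ASD) of the crosscorrelation matrix of randomly spread asynchronous CDMA is determined for arbitrary finite-energy chip pulses, which may differ among users and symbols. No moment condition is placed on the fading, finite variance suffices for the chips, and the spreading sequences of one user may depend on one another in any way. The Shannon transform of the limit is the minimum of an explicit functional. A companion formula holds for every length of the observation window. Among all delay distributions, uniform chip phases maximize the mutual information and equal chip phases minimize it. Necessary and sufficient conditions are given for the ASD to coincide with either extreme.

## I. Introduction

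In code division multiple access (CDMA), the mutual information and the linear minimum mean-square error (MMSE) are functionals of the eigenvalues of the crosscorrelation matrix of the signatures. With random spreading they become deterministic when the number of users $K$ and the spreading gain $N$ grow in proportion [2], [3]. In an uplink the users are not aligned in time, and the limit can depend on the chip pulse and on the delays.

Kiran and Tse [4] analyzed delays that are multiples of the chip duration. Mantravadi and Veeravalli [5] treated arbitrary delays for the sinc pulse. Hwang [1, Theorems 4 and 5] computed the ASD for short and long codes with an infinite observation window. His theorems assume a bandlimited pulse, chips with all moments finite, and a Carleman-type condition on the received powers. When the pulse has excess bandwidth, the delays must also satisfy a symmetry condition.

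The most general results known to us are those of Cottatellucci, Müller and Debbah [6], [7]. They admit any delay distribution, derive a matrix fixed-point equation, and show that asynchronism turns excess bandwidth into a gain. Their analysis assumes a common bandlimited pulse and chips that are independent from symbol to symbol, and it replaces the Toeplitz pulse matrices by circulant ones. General deterministic equivalents for Gram matrices [9], [10], [13] likewise require independent columns, a property that a reused spreading sequence destroys.

In this paper these restrictions are removed. Theorem 2, the main result, gives the ASD of the exact continuous-time model for any limiting distribution of received pulses in $L^2(\mathbb R)$. It covers time-limited pulses, user-dependent multipath and heavy-tailed fading. Nothing is assumed about the joint law of the different spreading sequences of a user. Theorem 1 gives the mutual information for every window length, including a fixed one. Theorem 3 identifies the best and the worst delay distributions and shows exactly when the law found in [1] is the limit. In particular, the symmetry condition stated in [1] turns out to be insufficient.

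The proofs use resolvents instead of moments. The hypothesis on a single spreading sequence is the concentration of quadratic forms used by Bai and Zhou [11] and Yaskov [12]. To handle dependence between sequences, we remove all symbols of a user at once and show that the remaining resolvent concentrates on any pair of that user's signatures. The resulting operator equation is stable because of a geodesic convexity familiar from covariance estimation [14]. Our variational formulas are related to the log-determinant formula of [13] and to Gurvits' capacity of a polynomial [15]. The passage to the frequency domain follows Kac, Murdock and Szegő [16].

Section II describes the model, and Section III proves the limit theorems. Section IV studies the dependence on the delays. Section V relates the results to earlier formulas, Section VI treats spectral efficiency and MMSE, and Section VII concludes. The lemmas are proved in the appendices.

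## II. Crosscorrelation Matrix and Assumptions

### A. Signal Model

Time is measured in chip durations, and $U$ is the unit delay on $L^2=L^2(\mathbb R)$. We write $s^*s'$ for inner products and $\mathsf e(t)=\exp(2\pi\sqrt{-1}\,t)$. The operator, trace and Hilbert–Schmidt norms are $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$.

Each of $K$ users sends $M$ symbols, so there are $n=KM$ symbols $i=(k,m)$, $0\le m<M$. User $k$ has an integer offset $d_k\in\{0,\dots,N-1\}$, and symbol $i$ occupies the chip slots
$$\Lambda_i=\{d_k+mN,\dots,d_k+(m+1)N-1\}.$$
The symbol has a random chip vector $x_i\in\mathbb C^N$ and a received pulse $\phi_i\in L^2$. Let $\Psi_i:\mathbb C^N\to L^2$ have the columns $U^p\phi_i$, $p\in\Lambda_i$. The signatures and the $n\times n$ crosscorrelation matrix are
$$s_i=\Psi_ix_i,\qquad R=(s_i^*s_{i'})_{i,i'}.\tag{1}$$
For flat fading with chip waveform $\psi$ and delays $\tau_k=d_k+\theta_k$, $0\le\theta_k<1$, we have
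$$\phi_{km}=A_k(m)\,\psi(\cdot-\theta_k).\tag{2}$$
Then $R$ is the matrix $\boldsymbol A^\dagger\boldsymbol R_{\rm ca}\boldsymbol A$ of [1], where the number of symbols is written $2M+1$.

All limits are taken as $N\to\infty$ with $K/N\to\beta\in(0,\infty)$. The quantities $M$, $d_k$ and $\phi_i$ are deterministic and may depend on $N$.

### B. Spreading Sequences

The following hypothesis is in force throughout.

**Assumption 1.** The arrays $(x_{km})_m$, $1\le k\le K$, are independent, $\mathrm E\,x_ix_i^*=I/N$, and
$$\epsilon_N:=\max_i\sup_{\|B\|\le1}\mathrm E\left|x_i^*Bx_i-N^{-1}\operatorname{tr}B\right|\to0.\tag{3}$$

Condition (3) holds if the entries of each $\sqrt N x_i$ are four-wise independent with a fixed law of mean zero and variance one. Indeed, for bounded entries the quadratic form has variance $O(1/N)$, and the general case follows by truncation; see also [12]. Short, long and periodic codes are all allowed. So is a code in which each sequence is a nonlinear function of the previous one, provided each sequence separately satisfies the assumption.

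### C. Spectral Quantities

Let $F_N$ be the empirical spectral distribution of $R$. For $\gamma>0$ put
$$\mathcal I_N(\gamma)=\int\log(1+\gamma\lambda)\,dF_N(\lambda)=n^{-1}\log\det(I+\gamma R).\tag{4}$$
This Shannon transform, when finite, determines a law on $[0,\infty)$, since its derivative gives the Stieltjes transform on the negative axis.

Let $\hat\phi(f)=\int\phi(t)\mathsf e(-ft)\,dt$. For $0\le f<1$ define
$$v_\phi(f)=(\hat\phi(f+j))_{j\in\mathbb Z}\in\ell^2,\qquad \Pi_\phi(f)=v_\phi(f)v_\phi(f)^*.$$
By Parseval's identity,
$$(U^p\phi)^*(U^{p'}\phi')=\int_0^1\mathsf e((p-p')f)\,v_\phi(f)^*v_{\phi'}(f)\,df.\tag{5}$$
In particular, $\int_0^1\operatorname{tr}\Pi_\phi\,df=\|\phi\|^2$.

For nonnegative operators $T(f)$ with integrable trace, set $\mathcal D(T)=\int_0^1\log\det(I+T(f))\,df$. This functional is monotone and satisfies
$$\mathcal D(T+T')\le\mathcal D(T)+\int_0^1\operatorname{tr}T'\,df,\qquad |\mathcal D(T)-\mathcal D(T')|\le\int_0^1\|T-T'\|_1\,df.\tag{6}$$

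Let $h(q)=q-1-\log q$, and let $\mathcal A_p=\{i:p\in\Lambda_i\}$ be the set of symbols active in slot $p$. Define
$$W_N(\gamma)=\frac1n\inf_{q\in(0,1]^n}\left\{\sum_ih(q_i)+\sum_{p\in\mathbb Z}\mathcal D\Big(\frac\gamma N\sum_{i\in\mathcal A_p}q_i\Pi_{\phi_i}\Big)\right\}.\tag{7}$$
For a random pulse $\phi$ with law $\mu$ on $L^2$, define
$$V_\mu(\gamma)=\inf_q\Phi(q),\qquad \Phi(q)=\mathrm Eh(q)+\beta^{-1}\mathcal D(T_q),\qquad T_q=\beta\gamma\,\mathrm E[q\Pi_\phi].\tag{8}$$
Here $q$ ranges over random variables in $(0,1]$ with $\mathrm E[q\|\phi\|^2]<\infty$. Replacing $q$ by $\mathrm E[q\mid\phi]$ preserves $T_q$ and does not increase $\mathrm Eh(q)$. Hence it is enough to consider functions of $\phi$.

## III. ASD of the Crosscorrelation Matrix

### A. Arbitrary Observation Window

The first lemma controls a change of pulses. Put $\rho(\phi,\phi')=2\log(1+\sqrt\gamma\,\|\phi-\phi'\|)$.

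**Lemma 1.** If each $\phi_i$ is replaced by $\phi_i'$, then $\mathrm E\mathcal I_N(\gamma)$ and $W_N(\gamma)$ each change by at most $n^{-1}\sum_i\rho(\phi_i,\phi_i')$. For any coupling $(\phi,\phi')$ of two laws $\mu,\mu'$,
$$V_{\mu'}(\gamma)\le V_\mu(\gamma)+\mathrm E\rho(\phi,\phi').$$

*Proof:* See Appendix I.

**Lemma 2.** Suppose that $M$ is bounded and that all pulses belong to a fixed finite set of compactly supported functions. Then $\mathrm E\mathcal I_N(\gamma)-W_N(\gamma)\to0$ for every $\gamma>0$.

*Proof:* See Appendix II.

**Theorem 1.** Suppose that all pulses belong to a fixed compact subset of $L^2$. For any window lengths $M=M(N)\ge1$, any offsets and every $\gamma>0$,
$$\mathcal I_N(\gamma)-W_N(\gamma)\to0$$
almost surely (a.s.) and in mean.

*Proof:* A compact set is approximated to any accuracy by finitely many compactly supported functions. To prove convergence of the expectation, Lemma 1 therefore lets us assume that the pulses are of this kind.

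Fix $\ell$. Keep $\ell$ consecutive symbol indices, set the pulses of the next two indices to zero, and repeat. By Lemma 1 the error is $O(1/\ell)$. Slots belonging to different retained groups are more than $N$ apart. For large $N$, the matrix $R$ is thus block diagonal, and (7) splits into the same groups.

There are at most $M$ groups. Lemma 2, applied to the worst group for each $N$, shows that each contributes an unnormalized error $o(N)$, uniformly. Dividing by $n$ and then letting $\ell\to\infty$ gives $\mathrm E\mathcal I_N-W_N\to0$.

Return to the original pulses. Removing user $k$ lowers $\mathcal I_N$ by at most $n^{-1}\sum_m\log(1+\gamma\|s_{km}\|^2)$. Since $\log^4(1+y)=O(y)$ and $\mathrm E\|s_i\|^2=\|\phi_i\|^2$, this quantity has fourth moment $O(K^{-4})$. Burkholder's inequality for the martingale that reveals one user at a time gives $\mathrm E|\mathcal I_N-\mathrm E\mathcal I_N|^4=O(K^{-2})$. The Borel–Cantelli lemma completes the proof. ∎

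The chips do not appear in (7). All admissible code ensembles therefore have asymptotically the same mutual information, even over a fixed window.

### B. The Limiting Distribution

Let $\mu_p=K^{-1}\sum_{i\in\mathcal A_p}\delta_{\phi_i}$ be the empirical measure of the pulses active in slot $p$. Let $d_{\rm BL}$ be the bounded-Lipschitz distance between finite measures on $L^2$.

**Assumption 2.** For some probability measure $\mu$ on $L^2$,
$$\frac1{NM}\sum_{p=0}^{NM-1}d_{\rm BL}(\mu_p,\mu)\to0.\tag{9}$$

This holds if $M\to\infty$ at any rate, the pulses do not depend on $m$, and their empirical law tends to $\mu$. For fixed $M$ the same is true when $\max_kd_k=o(N)$.

Random delays and fading, independent of the chips, are covered by conditioning. Suppose that $M\to\infty$, the users are independent, the law of $(d_k,\phi_{km})$ does not depend on $m$, and the average over $k$ of the laws of $\phi_{k0}$ tends to $\mu$. All $\mu_p$ with $N\le p<NM$ then have the same distribution, and the law of large numbers gives (9) in mean. One user affects its left side by at most $2/K$, so McDiarmid's inequality [18] gives (9) a.s.

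**Theorem 2.** Under Assumptions 1 and 2, $F_N$ converges weakly a.s. to a nonrandom law $\nu_\mu$ that depends only on $\beta$ and $\mu$. If $\mathrm E\log(1+\|\phi\|)<\infty$ for $\phi\sim\mu$, then $\nu_\mu$ is determined by
$$\int\log(1+\gamma\lambda)\,d\nu_\mu(\lambda)=V_\mu(\gamma),\qquad\gamma>0.\tag{10}$$
For general $\mu$, it is the weak limit of the laws associated with $\phi\,1\{\|\phi\|\le r\}$, as $r\to\infty$ through values with $\mu(\|\phi\|=r)=0$.

*Proof:* Write $\bar F_N=\mathrm EF_N$. The total mass of all the $\mu_p$ is $NM$. Thus (9) also gives $\sum_{p\ge NM}\mu_p(L^2)=o(NM)$.

*Step 1: finitely many pulses.* Suppose that the pulses and $\mu$ are carried by a fixed set $\{\varphi_1,\dots,\varphi_J\}$. Identify measures on this set with vectors, and put $w_p=(K/N)\mu_p$ and
$$g(w,q)=\sum_aw_ah(q_a)+\mathcal D\Big(\gamma\sum_aw_aq_a\Pi_{\varphi_a}\Big),\qquad q\in(0,1]^J.$$
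Each symbol lies in exactly $N$ sets $\mathcal A_p$, so the objective in (7) is a sum over slots. Hence
$$\sum_p\inf_qg(w_p,q)\le nW_N(\gamma)\le\inf_q\sum_pg(w_p,q).\tag{11}$$
The lower bound uses the convexity of $h$. The upper bound takes $q_i$ to depend only on $\phi_i$.

The function $g$ is nonincreasing in $q_a$ below $(1+\gamma\max_a\|\varphi_a\|^2)^{-1}$. We may therefore restrict all coordinates to be at least this value. There $g$ is Lipschitz in $w$, uniformly in $q$, and $g(0,q)=0$. By (9) and (11),
$$W_N(\gamma)\to\beta^{-1}\inf_qg(\beta\mu,q)=V_\mu(\gamma).$$

Theorem 1 now gives $\mathrm E\mathcal I_N\to V_\mu$. The first moments of $\bar F_N$ are bounded, so this sequence is tight and the logarithm is uniformly integrable. Every limit point has Shannon transform $V_\mu$, and hence $\bar F_N$ converges.

*Step 2: general pulses.* For laws on $[0,\infty)$, let
$$\operatorname{dist}(F,F')=\sup_u\Big|\int u(\sqrt\lambda)\,d(F-F')\Big|,$$
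where $u$ ranges over nondecreasing 1-Lipschitz functions with values in $[0,1]$. This metric lies between the squared Lévy distance and the bounded-Lipschitz distance of the laws of $\sqrt\lambda$. It is therefore complete and metrizes weak convergence.

For each $j\ge1$, choose finitely many open balls of radius less than $1/j$, with $\mu$-null boundaries, whose union has measure at least $1-1/j$. Let $\pi_j$ send a pulse to the center of the first ball containing it, and to zero if there is none. This map is continuous $\mu$-almost everywhere. The system with pulses $\pi_j\phi_i$ thus satisfies (9) with $\mu^{(j)}$, the law of $\pi_j\phi$. By Step 1 its mean spectral distribution converges to a law $\nu_j$.

The limiting fraction of pulses outside the balls is at most $1/j$. By interlacing, changing $r$ signatures changes $F_N$ by at most $r/n$ in supremum norm. For the other signatures, $\mathrm E\|s_i-s_i'\|^2=\|\phi_i-\pi_j\phi_i\|^2\le j^{-2}$. The Hilbert–Schmidt perturbation inequality for singular values [17, Appendix A] then gives
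$$\limsup_N\operatorname{dist}(\bar F_N,\nu_j)\le2/j.\tag{12}$$
It follows that $(\nu_j)$ is Cauchy and that $\bar F_N$ converges to its limit $\nu_\mu$. Interlacing also shows that truncation at $r$ moves the limit by at most $\mu(\|\phi\|>r)$. This proves the last assertion of the theorem.

*Step 3: the Shannon transform.* Assume that the logarithmic moment is finite. We have $\pi_j\phi\to\phi$ in probability and $\|\pi_j\phi\|\le1+\|\phi\|$. Lemma 1 and dominated convergence give $V_{\mu^{(j)}}\to V_\mu$. Comparison with the zero pulse gives
$$\sup_jV_{\mu^{(j)}}(t)\le2\,\mathrm E\log\big(1+\sqrt t\,(1+\|\phi\|)\big)\to0\qquad(t\downarrow0).$$
Since $\log(1+\lambda)\le2\log(1+t\lambda)$ for $\lambda\ge t^{-2}$, the logarithm is uniformly integrable under the $\nu_j$. Formula (10) therefore passes to the limit.

*Step 4: almost sure convergence.* Changing one user changes $F_N(\lambda)$ by at most $M/n=1/K$. McDiarmid's inequality gives
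$$\Pr\{|F_N(\lambda)-\bar F_N(\lambda)|>\delta\}\le2e^{-2K\delta^2}.$$
Apply the Borel–Cantelli lemma at all rational $\lambda$. ∎

When the mean received energy is finite, the minimum in (8) can be computed by iteration.

**Lemma 3.** Suppose that $\mathrm E\|\phi\|^2<\infty$. The equation
$$q(\phi)=\left(1+\gamma\int_0^1v_\phi^*(I+T_q)^{-1}v_\phi\,df\right)^{-1}\tag{13}$$
has a unique solution $q_*$ with values in $(0,1]$, up to null sets. It is the limit of the iteration started at $q=1$, and it minimizes (8). Moreover,
$$\int\frac{d\nu_\mu(\lambda)}{1+\gamma\lambda}=\mathrm Eq_*=1-\frac1\beta\int_0^1\operatorname{tr}\big[T_{q_*}(I+T_{q_*})^{-1}\big]df.\tag{14}$$

*Proof:* See Appendix III.

## IV. Dependence of the ASD on the Delays

Consider flat fading, $\phi=A\psi(\cdot-\theta)$, with $\|\psi\|=1$. The power $P=|A|^2$ satisfies $0<\mathrm EP<\infty$ and may be correlated with the chip phase $\theta$. Write $\nu$ and $V$ for the ASD and its Shannon transform.

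Two reference systems have the same law of $P$. The subscript $\mathrm s$ refers to $\theta=0$. The subscript $\mathrm u$ refers to $\theta$ uniform on $[0,1)$ and independent of $P$. The pulse enters the comparison through the set
$$\mathcal J_\psi=\{j\in\mathbb Z\setminus\{0\}:\ \hat\psi(f)\hat\psi(f+j)\ne0\text{ on a set of positive measure}\}.$$

The entries of $T_q$ are
$$T_q(f)_{jj'}=\beta\gamma\,\hat\psi(f+j)\overline{\hat\psi(f+j')}\;\mathrm E[qP\,\mathsf e((j'-j)\theta)].\tag{15}$$
In the uniform system this operator is diagonal whenever $q$ is a function of $P$. Equation (13) is then solved by $q_{\rm u}=(1+\gamma\eta P)^{-1}$, where
$$\eta=\int_{\mathbb R}\frac{|\hat\psi(f)|^2}{1+\beta\gamma a|\hat\psi(f)|^2}\,df,\qquad a=\mathrm E\frac P{1+\gamma\eta P}.\tag{16}$$
A solution $\eta\in(0,1]$ exists by the intermediate value theorem. By Lemma 3 it is unique, and
$$V_{\rm u}(\gamma)=\mathrm Eh(q_{\rm u})+\frac1\beta\int_{\mathbb R}\log\big(1+\beta\gamma a|\hat\psi(f)|^2\big)df.\tag{17}$$

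**Theorem 3.** For every joint law of $(P,\theta)$ as above, the following hold.

1. $V_{\rm s}(\gamma)\le V(\gamma)\le V_{\rm u}(\gamma)$ for all $\gamma>0$.
2. $\nu=\nu_{\rm u}$ if and only if $\mathrm E[\mathsf e(j\theta)\mid P]=0$ a.s. on $\{P>0\}$ for every $j\in\mathcal J_\psi$.
3. $\nu=\nu_{\rm s}$ if and only if $\mathsf e(j\theta)$ is a.s. constant on $\{P>0\}$ for every $j\in\mathcal J_\psi$. Otherwise $V(\gamma)>V_{\rm s}(\gamma)$ for all $\gamma>0$.

*Proof:* For a nonnegative trace-class operator $T$,
$$1+\operatorname{tr}T\le\det(I+T)\le\prod_j(1+T_{jj}).\tag{18}$$
Equality holds on the left exactly when $T$ has rank at most one. It holds on the right, in Hadamard's inequality, exactly when $T$ is diagonal. By (15), the diagonal of $T_q$ depends on $q$ only through $\mathrm E[qP]$.

The right inequality gives $V\le\Phi(q_{\rm u})\le V_{\rm u}$. If $V(\gamma)=V_{\rm u}(\gamma)$, then $T_{q_{\rm u}}$ is diagonal almost everywhere. This means that
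$$\mathrm E\frac{P\,\mathsf e(j\theta)}{1+\gamma\eta P}=0\qquad(j\in\mathcal J_\psi).\tag{19}$$
Conversely, (19) implies that $q_{\rm u}$ solves (13) for the given system, so $V(\gamma)=V_{\rm u}(\gamma)$ by Lemma 3. The condition in part 2 implies (19) for all $\gamma$, and is therefore sufficient.

For necessity, suppose that (19) holds for all $\gamma$. Put $t=\gamma\eta$, so that $a=a(t)$. Multiplying (16) by $\gamma$ expresses $t$ as an integral that is strictly increasing in $\gamma$ for fixed $t$. Thus $\gamma\mapsto t$ is injective, and its values accumulate in $(0,\infty)$. The analytic function $t\mapsto\mathrm E[P\,\mathsf e(j\theta)/(1+tP)]$ must vanish identically. By uniqueness of the Stieltjes transform, the complex measure $\mathrm E[P\,\mathsf e(j\theta);P\in\cdot\,]$ is zero. This proves part 2.

Let $\Phi_{\rm s}$ be the objective (8) of the synchronous system, whose operator $T_q$ has rank at most one. The left inequality in (18) gives
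$$V=\Phi(q_*)\ge\Phi_{\rm s}(q_*)\ge V_{\rm s}.$$
Equality forces all $2\times2$ principal minors of $T_{q_*}$ to vanish almost everywhere. By (15),
$$|\mathrm E[q_*P\,\mathsf e(j\theta)]|=\mathrm E[q_*P]\qquad(j\in\mathcal J_\psi).$$
Since $q_*>0$, this is the condition in part 3. Conversely, that condition makes these minors vanish for every $q$. Then $T_q$ has rank at most one, and $\Phi=\Phi_{\rm s}$. ∎

**Corollary 1.** Consider (2) with $\|\psi\|=1$, $|A_k(m)|=1$, $M\to\infty$ and arbitrary deterministic delays. Put $z_j=K^{-1}\sum_k\mathsf e(j\tau_k)$. Then $F_N\to\nu_{\rm u}$ a.s. if and only if $z_j\to0$ for all $j\in\mathcal J_\psi$. Likewise, $F_N\to\nu_{\rm s}$ a.s. if and only if $|z_j|\to1$ for all $j\in\mathcal J_\psi$.

*Proof:* The phases of $A_k(m)$ conjugate $R$ by a diagonal unitary matrix and can be dropped. Every subsequence has a further subsequence along which the empirical law of the $\theta_k$ converges on $[0,1]$. Translation is continuous in $L^2$, so Theorems 2 and 3 apply along it. ∎

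## V. Connections with Known Results

Suppose that $P=1$ and $\hat\psi$ is bounded, and put $\mathcal W^{(r)}=\int|\hat\psi|^{2r}df$. By (14), the number $a$ in (16) equals $\int(1+\gamma\lambda)^{-1}d\nu_{\rm u}$. For small $\gamma$, expanding (16) gives
$$a=1+\sum_{r\ge1}\beta^{r-1}\mathcal W^{(r)}(-\gamma a)^r.$$
This is the moment–cumulant relation for the free cumulants $\beta^{r-1}\mathcal W^{(r)}$. Thus $\nu_{\rm u}$ is the law found in [1]. For a common bandlimited pulse, (13) and (16) correspond to the matrix and scalar equations of [6]; we claim no novelty for those equations in that case.

The delay condition stated in [1] is $\mathrm E\cos(2\pi j\tau)=0$ for all integers $j\ne0$. The density $1+\sin2\pi\tau$ on $[0,1)$ satisfies it, yet $|\mathrm E\,\mathsf e(\tau)|=1/2$. A square-root raised cosine pulse with positive roll-off has $1\in\mathcal J_\psi$, so by Corollary 1 the limit is not $\nu_{\rm u}$. The sine coefficients must vanish as well. On the other hand, only the frequencies in $\mathcal J_\psi$ matter.

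It is shown in [1] and [6] that the delays are irrelevant when the bandwidth is at most half the chip rate. Theorem 3 gives the exact criterion: the ASD is the same for all delay laws if and only if $\mathcal J_\psi$ is empty.

## VI. Spectral Efficiency and MMSE

As in [1], we evaluate performance on the ASD. With independent Gaussian inputs, the mutual information is $\beta V(\gamma)$ nats per chip. For a fixed pulse, Theorem 3 therefore identifies the delay laws of largest and smallest spectral efficiency.

If $\hat\psi$ vanishes outside an interval of integer length $r$, then $\mathcal J_\psi\subset\{\pm1,\dots,\pm(r-1)\}$. The maximum is attained by $r$ equal groups of users, with equally spaced chip phases and the same power distribution. For square-root raised cosine pulses, two groups half a chip apart suffice. This parallels the optimality of half-symbol offsets proved by Maleki and Jafarkhani [8] for a two-user channel without spreading.

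For a time-limited pulse, $\hat\psi$ is entire and $\mathcal J_\psi=\mathbb Z\setminus\{0\}$. The maximum is then attained at all signal-to-noise ratios only if the phases of the active users are uniform and independent of their powers. The rectangular pulse is an example, with the maximum given by (16) and (17) for $|\hat\psi|^2=\operatorname{sinc}^2$.

The average linear MMSE is $\xi=\int(1+\gamma\lambda)^{-1}d\nu$. In an unfaded channel it has the same extremes.

**Corollary 2.** If $P=1$, then $\xi_{\rm u}\le\xi\le\xi_{\rm s}$ for every $\gamma>0$ and every delay law.

*Proof:* Let $y(t)=t/(1+t)$. Concavity gives $y(\operatorname{tr}T)\le\operatorname{tr}y(T)\le\sum_jy(T_{jj})$. By (14) and (15),
$$\int_0^1y\Big(\beta\gamma\xi\sum_j|\hat\psi(f+j)|^2\Big)df\le\beta(1-\xi)\le\int_{\mathbb R}y\big(\beta\gamma\xi|\hat\psi(f)|^2\big)df.$$
The left relation is an equality for $\xi_{\rm s}$, and the right one for $\xi_{\rm u}$. The outer expressions increase in $\xi$, while the middle one strictly decreases. ∎

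## VII. Conclusion

The ASD of asynchronous CDMA is determined by the load and by the limiting law of the received pulses. Bandlimiting, higher moments and independence between the symbols of a user are unnecessary. The variational formula reduces the comparison of delay laws to two determinant inequalities, whose equality cases give necessary and sufficient conditions. Rates of convergence and the behavior of the extreme eigenvalues are not addressed here.

## Appendix I. Proof of Lemma 1

Replace the signatures one at a time. The part of $\log\det(I+\gamma R)$ that depends on a signature $s$ is $\log(1+\gamma s^*Gs)$, where $0\le G\le I$ is determined by the other signatures. The function $s\mapsto(1+\gamma s^*Gs)^{1/2}$ is at least one and is $\sqrt\gamma$-Lipschitz. The replacement therefore costs at most $2\log(1+\sqrt\gamma\|s-s'\|)$. Since $\mathrm E\|s_i-s_i'\|^2=\|\phi_i-\phi_i'\|^2$, Jensen's inequality proves the claim for $\mathrm E\mathcal I_N$.

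For the variational quantities, put $t=\sqrt\gamma\|\phi-\phi'\|$ and $q'=q/(1+t)^2$. There is nothing to change if $t=0$. Otherwise the inequality $\Pi_{\phi'}\le(1+t)\Pi_\phi+(1+t^{-1})\Pi_{\phi'-\phi}$ gives
$$\gamma q'\Pi_{\phi'}\le\gamma q\Pi_\phi+\frac{\gamma q}{t(1+t)}\Pi_{\phi'-\phi}.$$
The last term has integrated trace $qt/(1+t)$. Also,
$$h(q')-h(q)=2\log(1+t)-\frac{qt(2+t)}{(1+t)^2}\le\rho(\phi,\phi')-\frac{qt}{1+t}.$$
Insert these bounds into (8) and use (6). The same computation applies to (7), since each symbol occupies $N$ slots. Exchanging the two systems gives the two-sided bound for $W_N$. ∎

## Appendix II. Proof of Lemma 2

Let $M\le\ell$, and let the possible pulses $\varphi_1,\dots,\varphi_J$ be supported in $[-\kappa,\kappa]$, with $\kappa$ a positive integer. At most $2\kappa$ integer translates overlap at almost every point, so
$$\|\Psi_i\|^2\le b:=2\kappa\max_a\|\varphi_a\|^2.$$
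Operators act on the span $\mathcal H$ of the functions $U^p\varphi_a$, $0\le p<(\ell+1)N$, whose dimension is $O(N)$. The letter $c$ denotes constants independent of $N$, and all estimates are uniform in the user index.

Put $C_i=\Psi_i\Psi_i^*/N$ and
$$\widetilde W(\gamma)=\min_{q\in(0,1]^n}\Big\{\sum_ih(q_i)+\log\det\Big(I+\gamma\sum_iq_iC_i\Big)\Big\}.\tag{20}$$
Parts A–D show that $n\,\mathrm E\mathcal I_N=\widetilde W+o(N)$. Part E shows that $\widetilde W=nW_N+o(N)$.

### A. Truncation

By (3), $\mathrm E[\|x_i\|^2;\|x_i\|^2>2]\le2\,\mathrm E\big|\|x_i\|^2-1\big|\le2\epsilon_N$. Setting $x_i$ to zero when $\|x_i\|^2>2$ therefore changes $n\,\mathrm E\mathcal I_N$ by at most $2\gamma bn\epsilon_N$. We may thus assume that
$$\|x_i\|^2\le2,\qquad \mathrm Ex_ix_i^*\le I/N,$$
and that (3) holds with $3\epsilon_N$ in place of $\epsilon_N$. For deterministic $B$ it follows that
$$\mathrm E|s_i^*Bs_i-\operatorname{tr}C_iB|^2\le c\epsilon_N\|B\|^2,\qquad\|\mathrm Es_is_i^*-C_i\|_1\le c\epsilon_N.\tag{21}$$
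The first bound uses the boundedness of $x_i$, and the second follows from (3) by duality.

Whatever the joint law of $x_i$ and $x_{i'}$, we also have
$$\mathrm E|s_i^*Bs_{i'}|\le N^{-1}\|\Psi_i^*B\Psi_{i'}\|_1\le bN^{-1}\|B\|_1.\tag{22}$$
To see this, take a singular value decomposition of $\Psi_i^*B\Psi_{i'}$ and apply Cauchy–Schwarz to each term.

In Parts B and C we absorb $\sqrt\gamma$ into the pulses. Let $S_k$ have the columns $s_{km}$, and put
$$H=\sum_kS_kS_k^*,\qquad G=(I+H)^{-1},\qquad\bar G=\mathrm EG.$$
Let $G_k$ and $G_{kl}$ be the resolvents with the indicated users removed, and put $\bar G_k=\mathrm EG_k$. We have
$$\|S_k\|_2^2\le c,\qquad\|\mathrm ES_kS_k^*\|\le c/N,\qquad\|\bar G_k-\bar G\|_1\le\ell.\tag{23}$$
The last bound holds because $0\le G_k-G\le I$ and this difference has rank at most $\ell$.

### B. Concentration on the Signatures of One User

We claim that
$$\mathrm E\|S_k^*(G_k-\bar G)S_k\|\to0.\tag{24}$$
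For $l\ne k$, put $\Delta_l=G_{kl}-G_k\ge0$. The resolvent identity gives
$$\Delta_l=G_kS_l(I+S_l^*G_{kl}S_l)S_l^*G_k\le c\,G_kS_lS_l^*G_k.$$
Hence $\sum_l\Delta_l\le c(G_k-G_k^2)\le cI$. Also $\operatorname{tr}\Delta_l\le\ell$.

Let $s,s'$ be columns of $S_k$. Conditionally on $S_k$, the Efron–Stein inequality [18] bounds the variance by the sum of the mean squared changes caused by removing each other user. Thus
$$\mathrm E|s^*(G_k-\bar G_k)s'|^2\le\sum_{l\ne k}\mathrm E|s^*\Delta_ls'|^2\le\frac12\sum_{l\ne k}\mathrm E\big[(s^*\Delta_ls)^2+(s'^*\Delta_ls')^2\big].$$
The last expression no longer involves the joint law of $s$ and $s'$.

Introduce independent random signs $\sigma_l$ and set $B=\sum_l\sigma_l\Delta_l$. Then $\|B\|\le c$, and $B$ is independent of $S_k$. For $s=s_i$, (21) gives
$$\sum_l\mathrm E(s^*\Delta_ls)^2=\mathrm E(s^*Bs)^2\le c\epsilon_N+2\sum_l\mathrm E(\operatorname{tr}C_i\Delta_l)^2\le c\epsilon_N+2K(b\ell/N)^2.$$
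This tends to zero. By (22) and (23), replacing $\bar G_k$ by $\bar G$ costs $O(1/N)$ per entry. There are at most $\ell^2$ entries, so (24) follows.

### C. Two Approximate Solutions of One Equation

For $X>0$ define
$$\Sigma(X)=\sum_k\mathrm E\big[S_k(I+S_k^*XS_k)^{-1}S_k^*\big],\qquad\mathcal E(X)=X^{-1}-I-\Sigma(X).$$
We shall use the bound
$$\big\|S_k[(I+Y)^{-1}-(I+Y')^{-1}]S_k^*\big\|_1\le c\|Y-Y'\|\qquad(Y,Y'\ge0).\tag{25}$$

*The mean resolvent.* Taking expectations in $G(I+H)=I$ gives
$$I-\bar G=\sum_k\mathrm E\big[G_kS_k(I+S_k^*G_kS_k)^{-1}S_k^*\big].$$
Put $Z_k=S_k(I+S_k^*\bar GS_k)^{-1}S_k^*$. By (24), (25) and independence, the $k$th term equals $\bar G_k\,\mathrm EZ_k$ up to $o(1)$ in trace norm. By (23), $\|(\bar G_k-\bar G)\mathrm EZ_k\|_1=O(1/N)$. Consequently,
$$\|I-\bar G-\bar G\,\Sigma(\bar G)\|_1=o(N).$$
Operator convexity of the inverse gives $\bar G\ge(I+\mathrm EH)^{-1}\ge c_0I$ for a constant $c_0\in(0,1)$. Multiplying by $\bar G^{-1}$, we obtain
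$$\|\mathcal E(\bar G)\|_1=o(N).\tag{26}$$

*The variational solution.* Let $q$ minimize (20), and put $T=\sum_iq_iC_i$ and $\Gamma=(I+T)^{-1}$. The partial derivative in $q_i$ is $1-q_i^{-1}+\operatorname{tr}C_i\Gamma$. It is nonnegative at $q_i=1$, so it vanishes at the minimizer even on the boundary. Thus
$$q_i=(1+\operatorname{tr}C_i\Gamma)^{-1}.$$
Since $\|T\|\le nb/N\le c$, we may also assume $\Gamma\ge c_0I$.

Given $\delta>0$, choose a polynomial $Q$, of degree $r$ say, that is within $\delta$ of $(1+t)^{-1}$ on $[0,c]$. The operator $T$ enlarges supports by at most $2\kappa$. The entry of $\Psi_i^*Q(T)\Psi_{i'}$ indexed by slots $p,p'$ therefore vanishes when $|p-p'|>2\kappa(r+1)$.

Distinct symbols $i,i'$ of one user occupy disjoint intervals of slots. For them this matrix has at most $2\kappa(r+1)$ nonzero rows, and so
$$\|\Psi_i^*\Gamma\Psi_{i'}\|_1\le b\delta N+2\kappa(r+1)b(1+\delta).$$
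As $\delta$ is arbitrary, (22) gives $\mathrm E|s_i^*\Gamma s_{i'}|\to0$. Together with (21), this shows that
$$\mathrm E\big\|S_k^*\Gamma S_k-\operatorname{diag}_m(\operatorname{tr}C_{km}\Gamma)\big\|\to0.$$
By (25) and (21), $\Sigma(\Gamma)$ differs from $\sum_iq_iC_i=T$ by $o(N)$ in trace norm. Hence
$$\|\mathcal E(\Gamma)\|_1=o(N).\tag{27}$$

### D. Stability and Integration

For any $X_0,X_1$ between $c_0I$ and $I$, we show that
$$\|X_1-X_0\|_2^2\le c_0^{-2}\log(1/c_0)\,\big(\|\mathcal E(X_0)\|_1+\|\mathcal E(X_1)\|_1\big).\tag{28}$$
Diagonalizing $X_0^{-1/2}X_1X_0^{-1/2}$, write $X_0=YY^*$ and $X_1=Ye^DY^*$. Here $D$ is real and diagonal, with $\|D\|\le\log(1/c_0)$. Put $X_t=Ye^{tD}Y^*$.

Expansion in principal minors expresses
$$\det(I+S_k^*X_tS_k)=\det(I+e^{tD}Y^*S_kS_k^*Y)$$
as a nonnegative combination of exponentials in $t$. Its logarithm is therefore convex. Since $\log\det X_t$ is affine, the function
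$$\chi(t)=\sum_k\mathrm E\log\det(I+S_k^*X_tS_k)-\log\det X_t$$
is convex. Its derivative is $\chi'(t)=-\operatorname{tr}[(I+\mathcal E(X_t))\dot X_t]$. From $\chi'(1)\ge\chi'(0)$ we get
$$\operatorname{tr}(\dot X_1-\dot X_0)\le\operatorname{tr}[\mathcal E(X_0)\dot X_0]-\operatorname{tr}[\mathcal E(X_1)\dot X_1].$$

On the right, $\|\dot X_0\|$ and $\|\dot X_1\|$ are at most $\log(1/c_0)$. On the left, use $c_0I\le Y^*Y\le I$ and the inequality $z(e^z-1)\ge c_0(e^z-1)^2$ for $e^z\le1/c_0$. These give
$$\operatorname{tr}\big[Y^*Y\,D(e^D-I)\big]\ge c_0^2\|e^D-I\|_2^2\ge c_0^2\|X_1-X_0\|_2^2,$$
which proves (28).

By (26)–(28), $\|\bar G-\Gamma\|_2^2=o(N)$. Since $\dim\mathcal H=O(N)$, it follows that $\operatorname{tr}(\bar G-\Gamma)=o(N)$.

Now restore $\gamma$. The functions $n\,\mathrm E\mathcal I_N$ and $\widetilde W$ vanish at zero and are Lipschitz with constant $O(N)$. The derivative of the first is $\gamma^{-1}\operatorname{tr}(I-\bar G)$. Wherever the second is differentiable, its derivative is $\gamma^{-1}\operatorname{tr}(I-\Gamma)$, because the objective at a fixed minimizer touches $\widetilde W$ from above. Dominated convergence gives $n\,\mathrm E\mathcal I_N(\gamma)=\widetilde W(\gamma)+o(N)$.

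### E. Passage to the Frequency Domain

For arbitrary $q\in(0,1]^n$, put
$$w_a(p)=N^{-1}\sum_{i\in\mathcal A_p,\ \phi_i=\varphi_a}q_i.$$
These weights are bounded. Each symbol produces two jumps of size at most $1/N$, so
$$\sum_{a,p}|w_a(p+1)-w_a(p)|\le2n/N=O(1).\tag{29}$$
Set
$$T=\sum_iq_iC_i=\sum_{a,p}w_a(p)(U^p\varphi_a)(U^p\varphi_a)^*,\qquad T_p(f)=\sum_aw_a(p)\Pi_{\varphi_a}(f).$$
By (5), each $v_{\varphi_a}^*v_{\varphi_{a'}}$ is a trigonometric polynomial. Thus $T$ and all the $T_p(f)$ are uniformly bounded.

For fixed $r\ge1$, with cyclic indices,
$$\operatorname{tr}T^r=\sum_{a_1,\dots,a_r}\ \sum_{p_1,\dots,p_r}\ \prod_{t=1}^rw_{a_t}(p_t)\,(U^{p_t}\varphi_{a_t})^*(U^{p_{t+1}}\varphi_{a_{t+1}}).$$
Only terms with $|p_t-p_1|\le2\kappa r$ for all $t$ contribute. By (29), replacing each $w_{a_t}(p_t)$ by $w_{a_t}(p_1)$ changes the sum by $O(1)$. Summing over $p_2,\dots,p_r$ then extracts the constant term of a product of trigonometric polynomials. By (5),
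$$\operatorname{tr}T^r=\sum_p\int_0^1\operatorname{tr}T_p(f)^r\,df+O(1).$$

Approximate $\log(1+\gamma t)$ on a bounded interval containing these spectra by a polynomial without constant term, with error at most $\delta t$. The resulting errors are $O(\delta N)$, because $\operatorname{tr}T=\sum_p\int_0^1\operatorname{tr}T_p\,df=O(N)$. Hence, uniformly in $q$,
$$\log\det(I+\gamma T)=\sum_p\mathcal D(\gamma T_p)+o(N).$$
Comparing (20) with (7) gives $\widetilde W=nW_N+o(N)$. ∎

## Appendix III. Proof of Lemma 3

The right side of (13) is order-preserving in $q$ and lies between $(1+\gamma\|\phi\|^2)^{-1}$ and $1$. The iterates starting at $q=1$ therefore decrease to a positive limit. By dominated convergence, this limit solves (13).

Let $q_*$ be any solution, and let $q$ be a function of $\phi$ with $\Phi(q)<\infty$. Put $u=\log(q/q_*)$, and suppose first that $u$ is bounded. For independent copies $\phi_1,\phi_2,\dots$ of $\phi$, the Fredholm expansion is
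$$\det(I+T_q(f))=\sum_{r\ge0}\frac{(\beta\gamma)^r}{r!}\,\mathrm E\Big[\prod_{t=1}^rq(\phi_t)\,\det\big(v_{\phi_t}(f)^*v_{\phi_{t'}}(f)\big)_{t,t'\le r}\Big].$$
The Gram determinants are nonnegative. By Hölder's inequality, $z\mapsto\mathcal D(T_{q_*e^{zu}})$ is therefore convex. By (13), its derivative at zero is $\beta\,\mathrm E[(1-q_*)u]$. It follows that
$$\Phi(q)-\Phi(q_*)\ge\mathrm E\big[h(q)-h(q_*)+(1-q_*)u\big]=\mathrm E\big[q_*(e^u-1-u)\big].\tag{30}$$

For unbounded $u$, clip it to $[-r,r]$. The corresponding function lies between $q$ and $q_*$, so $h$ of it is bounded by the integrable function $h(q)+h(q_*)$. Dominated convergence, (6) and Fatou's lemma give (30) as $r\to\infty$.

The right side of (30) is positive unless $q=q_*$ a.s. Thus every solution of (13) is the unique minimizer of (8) among functions of $\phi$.

Finally, with $q_*$ fixed, the objective (8) as a function of $\gamma$ touches $V_\mu$ from above at the given value. Both functions are differentiable, the latter by (10). Therefore
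$$\gamma V_\mu'(\gamma)=\frac1\beta\int_0^1\operatorname{tr}\big[T_{q_*}(I+T_{q_*})^{-1}\big]df=\mathrm E(1-q_*),$$
where the second equality uses (13). Differentiating (10) gives (14). ∎
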